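\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{question}{Question}
\newcommand{\ext}{\textsc{$W_5$-ColoringExt}}
\newcommand{\col}{\textsc{$W_5$-Coloring}}
\newcommand{\itte}{\textsc{ITTE}}
\newcommand{\NP}{\textsf{NP}}
\renewcommand{\phi}{\varphi}

\title{Extending homomorphisms to the 5-wheel:\\
a dichotomy for a connected forbidden induced subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 5-wheel $W_5$ consists of a 5-cycle and a vertex adjacent to all of it.
The \ext{} problem asks whether a partial mapping from the vertices of a graph to $W_5$ extends to a homomorphism.
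D\k{e}bski, Lonc, Okrasa, Piecyk, and Rz\k{a}\.zewski showed that it is polynomial-time solvable in graphs excluding the subdivided claw $S_{2,1,1}$ as an induced subgraph, and \NP-hard in graphs excluding $S_{3,3,3}$. They asked where the boundary lies.

We determine the complexity in $F$-free graphs for every connected graph $F$.
The problem is polynomial-time solvable if $F$ is an induced subgraph of $S_{4,1,1}$ or of the path $P_7$.
Otherwise it is \NP-hard and, assuming the ETH, has no subexponential-time algorithm.
\end{abstract}

\section{Introduction}
A \emph{homomorphism} from $G$ to $H$ maps $V(G)$ to $V(H)$ so that edges go to edges.
For a fixed $H$, the \textsc{$H$-Coloring} problem asks whether a given graph has such a mapping.
In \textsc{$H$-ColoringExt} the images of some vertices, called \emph{precolored}, are prescribed.
A graph is \emph{$F$-free} if it has no induced copy of $F$.
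We write $P_t$ for the $t$-vertex path, and $S_{a,b,c}$ for the \emph{subdivided claw}, the tree formed by three paths with $a$, $b$, and $c$ edges that share one end. The \emph{claw} is $S_{1,1,1}$.

\paragraph{Coloring $F$-free graphs.}
When $H$ is a clique on at least three vertices, the connected graphs $F$ of interest are paths. In particular, 3-coloring is \NP-hard in claw-free graphs~\cite{Holyer}.
List 3-coloring is polynomial-time solvable in $P_7$-free graphs~\cite{Bonomo}, and a recent preprint extends this to every $P_t$~\cite{List3}.
With four colors, precoloring extension is polynomial-time solvable in $P_6$-free graphs~\cite{CSZ} and \NP-hard in $P_7$-free graphs~\cite{Huang}.
For an arbitrary fixed target, even the list version is polynomial-time solvable in $P_5$-free graphs~\cite{CKPRS}.
Okrasa and Rz\k{a}\.zewski~\cite{OR} gave a quasipolynomial-time algorithm in $P_t$-free graphs for a large class of targets, including all targets without a 4-cycle.

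\paragraph{The 5-wheel.}
Feder and Hell~\cite{FH} found that \col{} is polynomial-time solvable in line graphs, although $W_5$ contains a triangle.
D\k{e}bski et al.~\cite{DLOPR} extended this to \ext{} in $S_{2,1,1}$-free graphs.
They also proved hardness of \ext{} in $S_{3,3,3}$-free graphs, and of \col{} in $F$-free graphs whenever $F$ is connected and is neither a path nor a subdivided claw.
They asked for which $a,b,c$ the two problems are tractable in $S_{a,b,c}$-free graphs.
Goedgebeur et al.~\cite{GJORS} later determined the minimal obstructions to $C_5$-coloring among $S_{2,2,1}$-free and among $S_{3,1,1}$-free graphs.
To our knowledge, the complexity of \ext{} has remained open in both classes.

\paragraph{Our contribution.}
Our main result is the following algorithm.

\begin{theorem}\label{thm:main}
The \ext{} problem can be solved in polynomial time in $S_{4,1,1}$-free graphs and in $P_7$-free graphs.
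\end{theorem}

Neither forbidden graph can be enlarged.\footnote{The first arXiv version of~\cite{DLOPR} remarks that the algorithm of~\cite{OR} applies to $W_5$ in $P_t$-free graphs for every $t$. Under the ETH, Theorem~\ref{thm:hard} rules this out for $t\geq 8$.}

\begin{theorem}\label{thm:hard}
The \ext{} problem is \NP-hard, and cannot be solved in time $2^{o(n)}$ on $n$-vertex graphs unless the ETH fails, in each of the following classes:
\begin{enumerate}
\item $S_{2,2,1}$-free graphs of maximum degree at most $5$,
\item graphs that are both $P_8$-free and $S_{5,1,1}$-free.
\end{enumerate}
\end{theorem}

A subdivided claw either contains $S_{2,2,1}$ or equals $S_{a,1,1}$ for some $a$.
Hence these theorems and the hardness results of~\cite{DLOPR} give a dichotomy, which answers the question of D\k{e}bski et al.\ for \ext.

\begin{corollary}
Let $F$ be a connected graph. If $F$ is an induced subgraph of $S_{4,1,1}$ or of $P_7$, then \ext{} is polynomial-time solvable in $F$-free graphs. Otherwise it is \NP-hard in this class and has no subexponential-time algorithm unless the ETH fails.
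\end{corollary}

We now outline the proof of Theorem~\ref{thm:main}.
The algorithm keeps a list of possible colors for each vertex and works in rounds.
In a round it guesses constantly many vertices, groups all others by their neighbors among the guessed ones, and colors the groups that are monochromatic in a solution.
It then simplifies the instance and splits it into components.

An $\varepsilon$-net argument gives a guess after which every small surviving configuration has several disjoint copies in the graph.
Edges between the copies can arise in essentially one way, from a 4-cycle of $W_5$.
A recoloring rule deals with these edges, and this is where precolorings behave better than arbitrary lists.
If a claw survived many rounds, the copies would therefore form an induced $P_7$ and an induced $S_{4,1,1}$.

So after constantly many rounds all components are claw-free.
They now carry lists, and list homomorphism to $W_5$ is hard in claw-free graphs.
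However, the lists come from vertices attached in a very restricted way.
This lets us finish with the algorithm of~\cite{DLOPR} for independent triangle transversals.

\section{Preliminaries}
The vertices of $W_5$ are called \emph{colors}. The universal vertex is $0$, and the \emph{rim} colors $1,\dots,5$ lie on the cycle in this order and are taken modulo $5$.
For a set $A$ of colors, $N(A)$ is the set of colors with a neighbor in $A$. For a rim color $i$ let
\[X_i=\{0,i\},\qquad Y_i=\{i-1,i+1\},\qquad Z_i=\{i-2,i+2\}.\]
Thus $N(i)=\{0\}\cup Y_i$ and $N(Y_i)=X_i\cup Z_i$.
Two sets are \emph{complete} to each other if all edges between them are present.
We often use the symmetries of the rim to assume that $i=2$.

\begin{observation}\label{obs:colors}
\begin{enumerate}
\item[(a)] A homomorphism to $W_5$ gives color $0$ to exactly one vertex of each triangle. In particular, $K_4$ has no such homomorphism.
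\item[(b)] If two sets of at least two colors are complete to each other, then they are $X_i$ and $Y_i$ for some $i$.
\item[(c)] In the rim, any two distinct colors are joined by a walk of length $3$, and any two colors by a walk of each length at least $4$.
\end{enumerate}
\end{observation}

We denote by $(c;\,l,l';\,v_1v_2v_3v_4)$ an induced $S_{4,1,1}$ with center $c$, leaves $l,l'$ adjacent to $c$, and long leg $v_1v_2v_3v_4$.

\begin{lemma}\label{lem:radius}
In a connected $S_{4,1,1}$-free graph, every vertex is at distance at most $4$ from every induced claw.
\end{lemma}
\begin{proof}
Otherwise there is an induced path $v_1\dots v_5$ outside the claw, on which only $v_1$ has a neighbor in the claw. Let $c$ be the center of the claw.
If $v_1$ is adjacent to two leaves $l,l'$, we get $(v_1;l,l';v_2v_3v_4v_5)$.
Otherwise let $l,l'$ be leaves non-adjacent to $v_1$, and let $l''$ be the third leaf.
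We get $(c;l,l';v_1v_2v_3v_4)$ if $v_1$ is adjacent to $c$, and $(c;l,l';l''v_1v_2v_3)$ if it is not.
\end{proof}

An instance of \textsc{Independent Triangle Transversal Extension} (\itte) is a graph with sets $X',Y'$ of vertices and a set $E'$ of edges.
The question is whether some independent set contains $X'$, avoids $Y'$, and meets every triangle and every edge of $E'$.

\begin{theorem}[D\k{e}bski et al.~\cite{DLOPR}]\label{thm:itte}
\itte{} is polynomial-time solvable in claw-free graphs.
\end{theorem}

A \emph{long net} is a triangle with a pendant path on $30$ further vertices attached to each of its three vertices. It is the line graph of a subdivided claw.
The following is a special case of the treewidth dichotomy of Lozin and Razgon.

\begin{theorem}[\cite{LR}]\label{thm:tw}
Graphs with no induced claw, $K_4$, or long net have bounded treewidth.
\end{theorem}

The next statement combines the minimax theorem with the $\varepsilon$-net theorem of Haussler and Welzl~\cite{HW}.
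We use it in the spirit of the domination argument for tournaments of Alon et al.~\cite{ABKKW}.

\begin{theorem}\label{thm:net}
For all $d$ and $\varepsilon>0$ there is $k$ with the following property.
Let $\mathcal S$ be a finite set system of VC-dimension at most $d$.
Suppose that for every probability distribution on $\mathcal S$, some element lies in a random member with probability at least $\varepsilon$.
Then some set of at most $k$ elements meets every member of $\mathcal S$.
\end{theorem}

In Sections~\ref{sec:rules}--\ref{sec:branch}, $G$ is the input graph, and it is $P_7$-free or $S_{4,1,1}$-free.
We assume that it is $K_4$-free, as otherwise we reject.
A \emph{constant} is a number that does not depend on $G$.

\begin{lemma}\label{lem:vc}
The neighborhoods of vertices of $G$ form a set system of bounded VC-dimension.
\end{lemma}
\begin{proof}
Let $m$ be the Ramsey number $R(4,7)$.
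A sufficiently large shattered set contains an independent set $A$ of size $7\cdot 2^m$.
Label the vertices of $A$ by subsets of $\{1,\dots,m\}$, using each subset seven times.
For each $j$, choose a vertex adjacent to exactly those vertices of $A$ whose label contains $j$.
Seven of these $m$ vertices are pairwise non-adjacent.
Hence $G$ contains every bipartite graph on seven vertices as an induced subgraph, a contradiction.
\end{proof}

By the Sauer--Shelah lemma, Boolean combinations of a bounded number of neighborhoods and singletons also have bounded VC-dimension.

\section{States and reduction rules}\label{sec:rules}
A \emph{state} $(L,K)$ consists of a list $L(v)$ of colors for every $v\in V(G)$, and a set $K\subseteq V(G)$ of vertices that remain to be colored.
Initially $K=V(G)$, each precolored vertex has its color as its list, and all other lists are full.
Lists only shrink, and a state with an empty list is rejected.

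A vertex is \emph{fixed} if its list has one element. It is a \emph{source} if it is fixed or its list is some $Y_i$. Note that a source remains a source.
An edge is \emph{marked} if its ends have a common neighbor that is a source whose list avoids $0$.

A \emph{solution} of $(L,K)$ is a homomorphism from $G[K]$ to $W_5$ that respects the lists and gives color $0$ to an end of each marked edge of $G[K]$.
A \emph{witness} for $L$ is a homomorphism from the whole of $G$ to $W_5$ that respects all lists.

We first apply two rules exhaustively to all vertices of $G$, whether or not they lie in $K$.
\begin{description}
\item[(R1)] If $v$ is adjacent to a source $p$, replace $L(v)$ by $L(v)\cap N(L(p))$.
\item[(R2)] If the lists of two vertices of a triangle avoid $0$, intersect the third list with $\{0\}$.
\end{description}
Call a vertex $z$ \emph{$i$-critical} if it has a neighbor $p$ such that both $L(z)$ and $L(p)$ meet $Z_i$ and the edge $zp$ is not marked.
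Once (R1) and (R2) have no further effect, we apply two more rules. In both, neighbors are taken in $G$.
\begin{description}
\item[(R3)] Remove $u$ from $K$ if there is $c\in L(u)$ with $L(w)\subseteq N(c)$ for every neighbor $w$ of $u$.
\item[(R4)] Remove from $K$ a vertex $y$ with list $Y_i$, unless it has distinct non-adjacent $i$-critical neighbors $z,z'$ with $i+2\in L(z)$ and $i-2\in L(z')$.
\end{description}
A state is \emph{reduced} if no rule changes it. By (R1) and (R3), the set $K$ of a reduced state contains no fixed vertex.

The only other changes to lists will be branching steps that fix vertices. Therefore:
\begin{equation}\label{eq:lists}
\text{a list with at least two colors has been changed only by (R1).}
\end{equation}

\begin{lemma}\label{lem:rules}
Each rule preserves witnesses. If the state obtained by a rule has a solution, then so does the original state.
\end{lemma}
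\begin{proof}
Both statements are clear for (R1) and (R2). Rules (R3) and (R4) do not change lists, so it remains to extend a solution $\psi$ to the removed vertex.

For (R3), give $u$ the color $c$.
Suppose that $c\neq0$ and an edge $uw$ is marked by a source $q$.
Then $L(q)\subseteq Y_c$, so $L(w)\subseteq N(c)\cap N(Y_c)=\{0\}$, as required.

For (R4), let $i=2$. By (R1), the neighbors of $y$ have lists within $\{0,2,4,5\}$.
Let $z$ be a neighbor with $\psi(z)\in\{4,5\}$ that is not $2$-critical. We show that it can be recolored with $2$.

The vertex $z$ is not fixed, since otherwise (R1) would shrink $L(y)$.
If $2\notin L(z)$, then by~\eqref{eq:lists} some source $p$ adjacent to $z$ has $L(p)\subseteq\{2,4,5\}$.
We have $L(p)\ne\{2\}$ because $\psi(z)\notin N(2)$, so $L(p)$ meets $Z_2$.
Thus $zp$ is marked, and (R2) gives $L(z)=\{0\}$, which is false. So $2\in L(z)$.
Next, $\psi$ gives no neighbor of $z$ color $4$ or $5$, as the edge to it would be marked and have no end colored $0$.
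Hence the colored neighbors of $z$ use only $0,1,3$, and $z$ can be recolored.

After doing this for all such $z$, every neighbor of $y$ colored $4$ or $5$ is $2$-critical.
If both colors occurred, then the two neighbors would be adjacent, since (R4) applies. But $y$ marks the edge between them.
So $y$ can be colored $1$ or $3$. By (R2), each marked edge at $y$ has its other end fixed to $0$.
\end{proof}

\section{Claw-free components}\label{sec:clawfree}
This section handles the leaves of the recursion.

\begin{theorem}\label{thm:leaf}
There is a polynomial-time algorithm that takes a reduced state $(L,K)$ with $G[K]$ connected and claw-free, accepts if $L$ has a witness, and accepts only if $(L,K)$ has a solution.
\end{theorem}

\begin{proof}
Since $R(3,3)=6$, a claw-free and $K_4$-free graph has maximum degree at most $5$.
We use brute force if $|K|$ is below a suitable constant, which is always the case if $G$ is $P_7$-free.
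So assume that $K$ is large and $G$ is $S_{4,1,1}$-free.
Extend $K$ greedily to a maximal set $Q$ inducing a connected claw-free graph.
A vertex outside $Q$ \emph{sees} its neighbors in $Q$.

\begin{claim}\label{cl:shallow}
Suppose that $p\notin Q$ sees some vertex. Then $G[Q]$ has no induced $4$-vertex path on which $p$ sees one end and nothing else.
Moreover, every component of $G[Q-N(p)]$ has at most $25$ vertices.
\end{claim}
\begin{proof}
By maximality, $G[Q\cup\{p\}]$ contains a claw. As $Q$ is large, Lemma~\ref{lem:radius} implies that $p$ sees at least $27$ vertices.
At most $24$ of them lie on or next to a given $4$-vertex path, and two of the others are non-adjacent.
So a path as in the statement would be the long leg of an $S_{4,1,1}$ centered at $p$.

Now let $C$ be a component of $G[Q-N(p)]$, and let $x$ be a seen vertex with a neighbor in $C$.
By the first part, all of $C$ is within distance $2$ of $x$.
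\end{proof}

A \emph{hub} is a source outside $Q$ that sees some vertex. It is \emph{positive} if its list avoids $0$; otherwise its list is $\{0\}$.
For $v\in Q$, let $M(v)=L(v)$ if $v$ is fixed. Otherwise let $M(v)$ be the intersection of the sets $N(L(p))$ over the hubs $p$ that see $v$, or the set of all colors if there are none.
Let $E$ consist of the edges of $G[Q]$ whose ends are seen by a common positive hub.
We look for an \emph{$M$-coloring}: a homomorphism from $G[Q]$ to $W_5$ that respects $M$ and gives color $0$ to an end of every edge of $E$.

A witness for $L$ restricts to an $M$-coloring. Conversely, every $M$-coloring $\psi$ restricts to a solution of $(L,K)$.
Indeed, by induction on time, $\psi(v)$ lies in every list that a vertex $v\in Q$ has had.
This is clear if $v$ is now fixed. Otherwise, by~\eqref{eq:lists}, each change of its list was caused by an adjacent source.
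That source is either a hub, or a vertex of $Q$ to which the inductive hypothesis applies.
Similarly, a marked edge of $G[K]$ either is in $E$ or forms a triangle with a vertex of $Q$ not colored $0$.

Call a hub \emph{simple} if, for every vertex $x$ it sees, the neighbors of $x$ in $Q$ that it does not see form a clique.

\paragraph{Case 1: $G[Q]$ has no induced long net.}
By Theorem~\ref{thm:tw} the treewidth is bounded, and standard dynamic programming applies.

\paragraph{Case 2: some hub $p$ is not simple.}
In this case \emph{seen} means seen by $p$. Let $x$ be seen and have non-adjacent unseen neighbors $a,a'$.
Consider an induced path $x'bb'$ in $G[Q]$ on which only $x'$ is seen.
It must contain or be adjacent to one of $x,a,a'$, as otherwise we get $(x;a,a';px'bb')$.
Hence all but boundedly many components $C$ of $G[Q-N(p)]$ have the property that each seen vertex with a neighbor in $C$ is complete to $C$.
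The exceptional components have bounded size, so we can try all their colorings and delete them.
Whenever we delete a colored vertex, we update the lists of its neighbors according to adjacency and $E$.
We also try each color $c\in L(p)$, and intersect the lists of seen vertices with $N(c)$.

Let $z$ be a remaining unseen vertex adjacent to both ends of a seen edge.
As $G$ is $K_4$-free, $z$ is alone in its component, so all its neighbors are seen.
If $c=0$, then $z$ must get color $0$. Otherwise assume that $c=2$.
Then the neighbors of $z$ use only $0,1,3$, and $z$ must use one of $2,4,5$.
If $2\in M(z)$, we may give $z$ color $2$.
If not, then $z$ is fixed or is seen by a hub whose list is $\{2\}$, $\{4\}$, $\{5\}$, $\{2,4\}$, or $\{2,5\}$.
In each case $M(z)$ contains at most one of $2,4,5$.
Thus we can color and delete all such vertices $z$, or discard the current choice.

The remaining graph has no long net. Suppose that it has one, with triangle $t_1t_2t_3$.
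Three seen vertices would form a $K_4$ with $p$, and triangles with two seen vertices were destroyed.
The triangle does not lie in an unseen component either, since some seen vertex is complete to that component.
So, say, $t_1,t_2$ lie in one unseen component and $t_3$ is seen.
The vertex following $t_1$ on its pendant path is non-adjacent to $t_2$, so it lies in the same component.
Then it is adjacent to $t_3$, a contradiction. We finish as in Case~1.

\paragraph{Case 3: $G[Q]$ has an induced long net and all hubs are simple.}
We reduce to \itte.

\begin{claim}
If $L$ has a witness $\phi$, then some rim color lies in $N(L(p))$ for all positive hubs $p$.
\end{claim}
\begin{proof}
Let $t_1t_2t_3$ be the triangle of the net, with $\phi(t_1)=0$, and let $x$ follow $t_1$ on its pendant path.
Since $\phi(x)\neq0$, it suffices to show that every positive hub $p$ sees $x$. Suppose that $p$ does not.
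By Observation~\ref{obs:colors}(a), $p$ does not see both $t_2$ and $t_3$; say it misses $t_2$.
As $p$ is simple, it also misses $t_1$.
By the size bound in Claim~\ref{cl:shallow}, $p$ sees some vertex of the pendant path of $t_1$.
The one closest to $t_1$ starts a path forbidden by that claim.
\end{proof}

We reject if there is no such color, and otherwise assume that it is $1$.
A vertex of $Q$ is \emph{covered} if a positive hub sees it, and is an \emph{anchor} if it is covered or fixed.
If $v$ is not an anchor, then $M(v)$ contains all rim colors. If $v$ is covered and not fixed, then $1\in M(v)$.

Call $I\subseteq Q$ \emph{admissible} if it is independent, meets every triangle of $G[Q]$ and every edge of $E$, contains every $v$ with $M(v)=\{0\}$, and avoids every $v$ with $0\notin M(v)$.
Then $G[Q-I]$ has no claw or triangle, so its maximum degree is at most $2$.
A covered vertex has degree at most $1$ there: given a positive hub that sees it, its seen neighbors are in $I$ and its unseen neighbors form a clique.

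A \emph{link} is an induced path in $G[Q]$ with one, two, or three edges, whose ends are anchors and whose inner vertices are not.
It is \emph{bad} if it cannot be mapped to the rim respecting $M$.

\begin{claim}
A set $I$ is the set of vertices colored $0$ in some $M$-coloring if and only if it is admissible and meets every bad link.
\end{claim}
\begin{proof}
Necessity is clear. For sufficiency, cut the paths and cycles of $G[Q-I]$ at the anchors.
An anchor that is not fixed lies in just one piece, so the pieces can be colored independently.
A piece containing at most one anchor is a path or a cycle of length at least $4$, and is colorable.
By Observation~\ref{obs:colors}(c), so is a piece with at least four edges between two anchors.
Any other piece is a link, or has three edges and adjacent ends.
In the latter case its ends have degree $2$, so they are fixed, and their colors are distinct by (R1).
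\end{proof}

Admissibility is an \itte{} condition, so it remains to express the conditions for bad links.
We ignore links containing a vertex with list $\{0\}$, which $I$ meets anyway.
If a bad link has at most two non-fixed vertices, then they are consecutive.
Its condition asks $I$ to contain a vertex or to meet an edge, or it is unsatisfiable and we reject.

Consider a bad link with at least three non-fixed vertices. It cannot have two edges, since it could then be colored $1,2,1$.
So it is a path $xaa'x'$. By Observation~\ref{obs:colors}(c), $1$ is the only rim color in each of $M(x)$ and $M(x')$.
We call such a link \emph{long}.

By Claim~\ref{cl:shallow}, the ends of a long link are seen by the same positive hubs, and there is at least one such hub.
With respect to this link, call a vertex \emph{pinned} if all these hubs see it.
A pinned vertex can only get color $0$ or $1$, and an edge between pinned vertices lies in $E$. We also have:
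\begin{itemize}
\item[$(*)$] If $sbb'$ and $bb'f$ are induced paths, $s$ is pinned, and $b,b'$ are not anchors, then $f$ is pinned.
\end{itemize}
This follows from simplicity if $s$ is adjacent to $f$, and from Claim~\ref{cl:shallow} otherwise.

\smallskip\noindent\emph{Long links with an end edge in a triangle.}
Suppose that $x$ and $a$ have a common neighbor $e\in Q$.
We show that every $M$-coloring gives color $0$ to $a'$ or $x'$. The condition for the link can then be replaced by the requirement that $I$ meets $a'x'$.

Suppose that neither is colored $0$. Then $x'$ has color $1$ and $a'$ has color $2$ or $5$.
It suffices to find another neighbor of $a'$ with color $2$ or $5$.
If $e$ is non-adjacent to $a'$, then $e$ is pinned by $(*)$. So $x$ and $e$ get the colors $0$ and $1$ in some order, and $a$ is such a neighbor.
If $e$ is adjacent to $a'$, then one of $a,e$ has color $0$. So $x$ has color $1$, and the other of $a,e$ is such a neighbor.
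A triangle on $a'x'$ is handled symmetrically.

\smallskip\noindent\emph{The remaining long links.}
Now neither $xa$ nor $a'x'$ lies in a triangle of $G[Q]$.
As there is no claw or $K_4$, the vertices $a,a'$ have at most one further neighbor $e$ in $Q$, and it is adjacent to both.
If $e$ exists and is not an anchor, then its other neighbors are pinned by $(*)$, and they form a clique of size at most $2$.
Hence the component $B$ containing $a$ in the graph induced by non-anchors is $\{a,a'\}$ or $\{a,a',e\}$. Call its neighbors in $Q$ \emph{ports}.

We delete $B$ and replace all conditions involving its vertices by a single constraint.
This constraint lists the ways in which $I$ can meet the ports so that those conditions can be satisfied.
Given the other conditions, it depends on at most two ports in each of the following situations.
\begin{itemize}
\item There are only two ports.
\item There are four ports. Then exactly one of the two ports adjacent to $e$ is in $I$, and the other has color $1$. It does not matter which is which.
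\item There are three ports, and one is fixed or is seen by a hub with list $\{0\}$. Its membership in $I$ is then prescribed.
\end{itemize}
Otherwise there are three ports, and no hub sees a vertex of $B$.
Indeed, such a hub would have list $\{0\}$. It cannot see the whole triangle $aa'e$, so by simplicity it would see a port.

If $B=\{a,a',e\}$, then the vertex of $B$ placed in $I$ needs its port outside $I$, and the other two ports cannot both have color $1$.
These are the only restrictions, so the constraint says that one or two of the three ports are in $I$.
If $B=\{a,a'\}$, then $e\in I$ requires one of $x,x'$ to be in $I$, while $e\notin I$ requires one of them to be outside $I$.
This also suffices, because $1\in M(e)$.
In both cases we get a not-all-equal constraint, in the second case with one argument negated.

\smallskip\noindent\emph{Realizing the constraints.}
Each port on which a constraint depends is covered. By simplicity, it is therefore a port of only one set $B$.
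After $B$ is deleted, its remaining neighbors form a clique, since they are non-adjacent to one of its deleted neighbors.
So we may give it one new neighbor without creating a claw.

Call an edge \emph{forced} if $I$ is required to meet it.
A path of forced edges copies or negates membership in $I$, depending on its parity.
An edge that is not forced only forbids having both ends in $I$.
Thus every constraint on two ports is realized by prescribing memberships, or by joining the ports with a path of length at least $3$ that has at most one edge not forced.

For a not-all-equal constraint, take the triangles $p_jo_jo_j'$ for $j=1,2,3$, the triangles $o_1o_2o_3$ and $o_1'o_2'm$, a forced edge $mm'$, and an edge $m'o_3'$.
Exactly one $o_j$ and at most one $o'_j$ lie in $I$, and every such choice with different indices is feasible.
So the gadget says exactly that one or two of $p_1,p_2,p_3$ are outside $I$.
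Join each $p_j$ to its port by a path of forced edges of the appropriate parity.

The neighborhood of every new vertex is covered by two cliques. So the resulting instance of \itte{} is claw-free, and Theorem~\ref{thm:itte} applies.
\end{proof}

\section{The branching algorithm}\label{sec:branch}
\subsection{Dominating the claws}
Let $G[K]$ be connected and contain a claw.
If it contains an induced $K_{1,1,3}$, that is, a claw together with a vertex complete to it, then the \emph{cores} of $K$ are the induced copies of $K_{1,1,3}$ in $G[K]$.
Otherwise the cores are its induced claws.
In both cases a core is connected, contains a claw, and has at most five vertices, and no vertex of $K$ is complete to it.

\begin{lemma}\label{lem:dom}
There is a set $D\subseteq K$ of constant size such that every core contains a vertex of $D$ or a neighbor of one.
\end{lemma}
\begin{proof}
All distances are in $G[K]$. Fix a probability distribution on the cores.
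Let $\varepsilon_r$ be the maximum, over $u\in K$, of the probability that a random core is within distance $r$ of $u$.
By Lemma~\ref{lem:radius} or by $P_7$-freeness, $\varepsilon_5=1$.
We show that $\varepsilon_{r-1}\geq\varepsilon_r/200$ for $2\le r\le5$.
Then $\varepsilon_1\geq200^{-4}$, and we can apply Theorem~\ref{thm:net} to the closed neighborhoods of cores, using Lemma~\ref{lem:vc}.

Suppose that the inequality fails, and let $u$ attain $\varepsilon_r$.
Sample cores $C_1,C_2,C_3$ independently, conditioned on being at distance exactly $r$ from $u$.
Any given vertex is within distance $r-1$ of $C_t$ with probability less than $1/100$.
Let $B_t$ consist of $C_t$ and the inner vertices of a shortest path from $u$ to $C_t$, chosen depending only on $C_t$. Then $|B_t|\le9$.
By the union bound, there is an outcome in which no vertex of $B_s$ is within distance $r-1$ of $C_t$ for any $s\neq t$.

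In this outcome the sets $B_t$ are disjoint, and an edge between two of them can only join their neighbors of $u$.
As $G$ is $K_4$-free, we may assume that there are no edges between $B_1$ and $B_2$.
No vertex is complete to $C_t$, so some $f_t\in C_t$ is at distance at least $3$ from $u$ in $G[B_t\cup\{u\}]$.
In $G[B_1\cup B_2\cup\{u\}]$, the distance from $f_2$ is thus at least $6$ to $f_1$, and at least $5$ to $C_1$.
By Lemma~\ref{lem:radius}, this graph contains both $P_7$ and $S_{4,1,1}$, a contradiction.
\end{proof}

\subsection{The algorithm}
We reduce the initial state and treat each component of $G[K]$ separately, accepting if all of them are accepted.
Claw-free components are passed to Theorem~\ref{thm:leaf}. Every other component gives a state at \emph{level} $1$.

A state $(L_i,K_i)$ at level $i$ is reduced, and $G[K_i]$ is connected and contains a claw.
If $i=250$, we reject it. Otherwise we perform \emph{round} $i$, trying all possibilities for the following choices.
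\begin{enumerate}
\item Choose at most $k_i$ vertices of $G$ and call them \emph{recorded}. The constants $k_i$ are specified below.
\item Partition $V(G)$ into \emph{classes}. Each vertex recorded in rounds $1,\dots,i$ is a class on its own, and the other vertices are grouped by their sets of recorded neighbors. For each class, either do nothing, or choose a color $c$ and intersect all lists in the class with $\{c\}$.
\end{enumerate}
Then we reduce the state and split it into components as before. Those containing a claw give states at level $i+1$.
We accept if, for some choice, all components are accepted.
The lists and recorded vertices are maintained separately in each branch.

The number of classes is bounded by a constant, as is the depth, so the running time is polynomial.
By Lemma~\ref{lem:rules} and Theorem~\ref{thm:leaf}, the algorithm accepts only yes-instances.

\subsection{The right choices}
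From now on, let $\phi$ be a homomorphism extending the precoloring. The \emph{color} of a vertex is its image under $\phi$.
We describe choices that keep $\phi$ a witness and never lead to level $250$.

The \emph{relation} between two vertices is ``equal'', ``adjacent'', or ``neither''.
The \emph{pattern} of an ordered pair $(T',T)$ of $8$-tuples of vertices of $G$ is the table of relations between the entries of $T'$ and those of $T$.
The \emph{kind} of $T$ in round $i$ consists of the colors of its entries, the pattern of $(T,T)$, and the relations of its entries to the vertices recorded before round $i$.

Consider a kind and a set $P$ of patterns that contains the pattern of $(T,T)$ for tuples of this kind.
For tuples of this kind, say that $T'$ \emph{hits} $T$ if the pattern of $(T',T)$ is in $P$.
Call $P$ \emph{dense} for the kind if, among any four such tuples, one hits another.
In that case, for any probability distribution on the tuples, one random tuple hits another independent one with probability at least $1/12$.
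Whether $T'$ hits $T$ is a Boolean combination of boundedly many adjacencies and equalities.
So Lemma~\ref{lem:vc} and Theorem~\ref{thm:net} give a constant number of tuples of the kind that together hit all of them. We call these a \emph{cover}.

In round $i$ we record:
\begin{itemize}
\item a set $D_i\subseteq K_i$ given by Lemma~\ref{lem:dom};
\item for each $u\in D_i$, a neighbor $w(u)$ with $L_i(w(u))\not\subseteq N(\phi(u))$, which exists by (R3);
\item all vertices of one cover for each kind and each set $P$ that is dense for it.
\end{itemize}
The number of these vertices is bounded in terms of $k_1,\dots,k_{i-1}$, and this defines $k_i$.
We then fix every class on which $\phi$ is constant to its color.

Thus all recorded vertices become fixed. Every vertex $v$ that is not fixed after the round has a \emph{mate} $v'$, a vertex in the same class with a different color.
Below we follow one branch of the recursion under these choices, with states $(L_1,K_1),(L_2,K_2),\dots$, where $K_1\supseteq K_2\supseteq\cdots$.

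\begin{lemma}\label{lem:copies}
Let $T$ be a $4$-tuple of vertices, not all fixed in $L_{i+1}$. There are tuples $T^1,\dots,T^4$ with the same colors as $T$, the same relations among their entries, and the same relations to the vertices recorded before round $i$, such that the following holds.
Write $a^s$ for the entry of $T^s$ corresponding to an entry $a$ of $T$. Suppose that $s\ne t$ and $a^s$ is equal or adjacent to $b^t$. Then:
\begin{enumerate}
\item[(a)] $b$ is equal or adjacent, respectively, to a vertex of color $\phi(a)$ recorded in round $i$;
\item[(b)] if neither $a$ nor $b$ is fixed in $L_{i+1}$, then their lists in $L_{i+1}$ are $X_l$ and $Y_l$ in some order, for some $l$, and the one with list $Y_l$ has a neighbor of color $l$ recorded in round $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $T$ to an $8$-tuple $\widehat T$ by appending a mate of each non-fixed entry and repeating each fixed entry.
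Call a pattern \emph{realized} if it is the pattern of $(T',\widehat T)$, where $T'$ has the same kind as $\widehat T$ and all its entries were recorded in round $i$.
Let $P$ be the set of patterns that are not realized.
It contains the pattern of $(\widehat T,\widehat T)$, since some entry of $T$ is not recorded.

If $P$ were dense, a tuple of the recorded cover would hit $\widehat T$, contrary to the definition of $P$.
So there are four tuples of the kind of $\widehat T$ such that each ordered pair of them has a realized pattern.
Their first four entries form $T^1,\dots,T^4$. Property (a) follows, and it holds for the extended tuples too.

For (b), equality is impossible by (a), so $a^s$ is adjacent to $b^t$. Let $a',b'$ be the mates.
A vertex and its mate have the same recorded neighbors, so no realized pattern distinguishes them in its second argument.
Applying this to the ordered pairs $(s,t)$ and $(t,s)$ shows that $\{a^s,(a')^s\}$ is complete to $\{b^t,(b')^t\}$.
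By Observation~\ref{obs:colors}(b), the sets $\{\phi(a),\phi(a')\}$ and $\{\phi(b),\phi(b')\}$ are $X_l$ and $Y_l$ in some order.
By (a), $b$ has recorded neighbors of both colors in the first set, and $a$ has recorded neighbors of both colors in the second. Now (b) follows from (R1).
\end{proof}

We call $T^1,\dots,T^4$ the \emph{copies} of $T$.
Note that copies of entries with the same color are never adjacent, and by (a) a copy of a non-fixed entry belongs to no other $T^s$.
The next lemma shows that the vertex with list $Y_l$ in (b) soon disappears.

\begin{lemma}\label{lem:Y}
Suppose that $L_{i+1}(y)=Y_l$ and $y$ has a neighbor $x$ of color $l$ recorded in one of the first $i$ rounds. Then $y\notin K_{i+2}$.
\end{lemma}
\begin{proof}
Let $l=2$ and suppose that $y\in K_{i+2}$. All lists below are those of $L_{i+2}$.
As $y$ is not fixed, its list is still $\{1,3\}$.
By (R4), it has distinct non-adjacent neighbors $z,z'$ with $4\in L(z)$ and $5\in L(z')$, and $z$ has a neighbor $p$ such that $L(p)$ meets $\{4,5\}$ and $zp$ is not marked.
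In particular, $p$ is non-adjacent to $y$.
By (R1), $z$ and $z'$ are not fixed, their lists lie within $\{0,2,4,5\}$, and none of $z,z',p$ is equal or adjacent to $x$.

Apply Lemma~\ref{lem:copies} to $(y,z,z',p)$ in round $i+1$. The vertex $x$ is adjacent to the copies of $y$ and to no other copy.
We examine the edges between different tuples.
\begin{itemize}
\item No such edge joins a copy of $y$ to a copy of $z$, $z'$, or $p$. For a non-fixed vertex, (b) would give it the list $\{0,2\}$. If $p$ is fixed, then (a) would give $y$ a fixed neighbor of color $4$ or $5$.
\item No such edge joins copies of $z$ and $z'$. This follows from (b), as no set $X_j\cup Y_j$ lies within $\{0,2,4,5\}$.
\item Such edges cannot occur both between copies of $p$ and $z$ and between copies of $p$ and $z'$. If $p$ is fixed, (a) would put both $4$ and $5$ in $N(\phi(p))$, while $\phi(p)\in\{4,5\}$. If $p$ is not fixed, (b) would make $L(z)=L(z')$ a set $X_j$ or $Y_j$ containing both $4$ and $5$.
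\end{itemize}

If $p^1$ is adjacent to some $g\in\{z^2,(z')^2\}$, then $G$ contains $(x;y^3,y^4;y^1z^1p^1g)$.
Otherwise it contains $(y^2;z^2,(z')^2;xy^1z^1p^1)$. So $G$ contains $S_{4,1,1}$.

If $p^1z^2$ and $p^2z^1$ are both non-edges, then $p^1\neq p^2$ and $p^1z^1y^1xy^2z^2p^2$ is an induced path.
Otherwise assume that $p^1z^2$ is an edge. Then $p^1$ is non-adjacent to $(z')^3$, and $(z')^3y^3xy^1z^1p^1z^2$ is an induced path.
So $G$ also contains $P_7$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:depth}
The right choices never lead to level $250$.
\end{lemma}
\begin{proof}
Suppose that they do. The sets $K_i$ are nested, so there are $125$ consecutive levels at which either every $G[K_i]$ or no $G[K_i]$ contains $K_{1,1,3}$.
Let $m$ be the last of these levels and let $C$ be a core of $K_m$. It is a core at each of them.
For each of the first $121$ of these levels $i$, the vertices of $D_i$ become fixed, so one of them lies outside $C$ and has a neighbor in $C$.

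There are at most five vertices in $C$ and six colors.
So there are a vertex $v\in C$, a color $c$, and levels $i_1<\dots<i_5\le m-4$ such that $v$ has a neighbor of color $c$ in each $D_{i_j}$.
Let $u,z',z$ be these neighbors for $i_1,i_4,i_5$, respectively, and let $w=w(z)$.
Since $L_{i_5}(w)\not\subseteq N(c)$ and $\phi(w)\in N(c)$, the vertex $w$ is not fixed at level $i_5$.
It also has no neighbor of color $c$ recorded before round $i_5$. In particular, it is non-adjacent to $u$ and $z'$, and distinct from $v$.

The vertex $w$ is also non-adjacent to $v$. Otherwise $L_{i_5+1}(v)$ would be complete to the two adjacent colors $c$ and $\phi(w)$.
Then $\{c,\phi(w)\}=X_l$ and $L_{i_5+1}(v)=Y_l$ for some $l$, and Lemma~\ref{lem:Y} would contradict $v\in K_m$.

Apply Lemma~\ref{lem:copies} to $(v,z,z',w)$ in round $j=i_1+1$.
None of the entries is fixed in $L_{j+1}$, so the tuples are disjoint. We claim that there are no edges between them.

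By (a), no such edge joins a copy of $w$ to a copy of $z$ or $z'$.
So an edge would join a copy of $v$ to a copy of $z$, $z'$, or $w$.
The vertices $v,z,z'$ lie in $K_{j+2}$, because $i_4\geq j+2$.
Hence (b) and Lemma~\ref{lem:Y} leave only the case $L_{j+1}(v)=X_l$ and $L_{j+1}(w)=Y_l$.
As $v$ is adjacent to $u$, we then have $X_l\subseteq N(c)$, so $c\in Y_l$.
But $\phi(w)\in Y_l$ is adjacent to $c$, and $Y_l$ is independent. This proves the claim.

The vertex $u$ is adjacent to the copies of $v$ and to no other copy.
Therefore $G$ contains both the induced path $w^1z^1v^1uv^2z^2w^2$ and the subdivided claw $(v^1;z^1,(z')^1;uv^2z^2w^2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that the algorithm runs in polynomial time and accepts only yes-instances.
On a yes-instance, the right choices keep $\phi$ a witness in every branch.
By Lemma~\ref{lem:depth}, every branch ends with claw-free components, and these are accepted by Theorem~\ref{thm:leaf}.
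\end{proof}

\section{Hardness results}
We prove Theorem~\ref{thm:hard} by two reductions from \textsc{3-Sat}.
Both produce graphs whose number of vertices is linear in the size of the formula, so the ETH bounds follow from the sparsification lemma~\cite{IPZ}.

\subsection{$S_{2,2,1}$-free graphs}
Following Tovey~\cite{Tovey}, replace the occurrences of each variable by new variables joined in a cycle of implications.
After negating some variables, each variable has two positive occurrences and one negative occurrence, and each clause has two or three literals.

For each variable, take triangles $npa$ and $brq$ and the edge $ab$, and precolor $q$ with $2$.
The vertex $n$ represents the negative occurrence, and $p,r$ represent the positive ones.
For each $\pi\in\{n,p,r\}$, add a triangle $\pi\bar\pi q_\pi$. Precolor $q_n$ and $q_r$ with $2$.

For each clause, take a triangle with one vertex for each literal, and join this vertex to the corresponding $\bar\pi$.
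If the clause has two literals, precolor the third vertex with $4$.
Finally, replace each $q_p$ by two non-adjacent vertices with its neighborhood, precolored $1$ and $3$.

Before the last step every neighborhood is covered by two cliques, so the graph is claw-free.
No two vertices of $S_{2,2,1}$ have the same neighborhood. Hence an induced $S_{2,2,1}$ in the final graph would use at most one vertex of each new pair, and would yield a claw in the earlier graph.
The maximum degree is $5$.

Suppose that the precoloring extends. Declare a variable false exactly if its vertex $n$ has color $0$.
In that case $p$ has color $2$, since it is adjacent to $n$ and to vertices colored $1$ and $3$. So $a$ has color $1$ or $3$.
If $r$ had color $0$, then $b$ would also have color $1$ or $3$, which is impossible.
Thus an occurrence $\pi$ with color $0$ is always a true literal.
In each clause triangle, some vertex has color $0$. Its neighbor $\bar\pi$ then has a rim color, which forces color $0$ on $\pi$. So the formula is satisfied.

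Conversely, take a satisfying assignment and select a true literal in each clause. Color the variable gadgets as follows, where $*$ means that either $1$ or $3$ can be used.
\[
\begin{array}{l|ccccc|ccc}
 & n&p&a&b&r&\bar n&\bar p&\bar r\\\hline
\text{false} &0&2&1&0&1&*&0&0\\
\text{true, $p$ selected} &1&0&2&1&0&0&2&*\\
\text{true, $p$ not selected} &1&2&0&1&0&0&0&*
\end{array}
\]
In each clause triangle, give color $0$ to the vertex of the selected literal, and colors $4$ and $5$ to the others, respecting the precoloring.
Resolve a $*$ as $3$ if its neighbor in the clause triangle has color $4$, and as $1$ otherwise.
This is a homomorphism, which proves the first part of Theorem~\ref{thm:hard}.

\subsection{$\{P_8,S_{5,1,1}\}$-free graphs}
We join variables to clauses by a large complete bipartite graph, as in the reductions of Golovach, Paulusma, and Song~\cite{GPS} and of Okrasa and Rz\k{a}\.zewski~\cite{OR}.
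The new point is to obtain the necessary lists from a precoloring without creating long induced paths.

Introduce a variable $f$ that is required to be false.
Replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by $\ell_1\vee g\vee\ell_2$ and $\neg g\vee f\vee\ell_3$, where $g$ is a new variable.
Now the middle literal of every clause is positive.

The graph has two sets $X$ and $Y$ that are complete to each other.
The set $X$ contains two vertices precolored $0$ and $2$, and $Y$ contains two vertices precolored $1$ and $3$.
So $X$ can use only colors $0,2$, and $Y$ only colors $1,3$.
For each variable, $X$ contains two adjacent vertices representing its literals. Color $2$ means true, and we precolor $f$ with $0$.

For each clause $\ell_1\vee\ell_2\vee\ell_3$, add vertices $b_1,b_2,b_3$ to $Y$ and a vertex $o$, precolored $0$, to $X$.
Outside $X\cup Y$, add three disjoint edges $zp$, $z'p'$, and $ah$. Precolor $p$ with $4$ and $p'$ with $5$.
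Join $z$ to $\ell_1,b_1$; join $z'$ to $\ell_3,b_2$; join $a$ to $\ell_2,b_1,b_2$; and join $h$ to $o,b_3$.

The vertex $z$ must have color $0$ or $5$, so if $\ell_1$ is false, then $b_1$ has color $1$.
Similarly, if $\ell_3$ is false, then $b_2$ has color $3$.
The vertex $h$ has color $2$, $4$, or $5$, so $a$ has color $0$, $4$, or $5$. Hence if $\ell_2$ is false, then $b_1$ and $b_2$ have the same color.
So the three literals cannot all be false.

Conversely, if $\ell_1$, $\ell_2$, or $\ell_3$ is true, color $(b_1,b_2,a,h,b_3)$ with
\[(3,3,4,5,1),\qquad(1,3,0,2,1),\qquad\text{or}\qquad(1,1,5,4,3),\]
respectively, except that the second option is used whenever $\ell_2$ is true.
Give $z$ color $0$ if $\ell_1$ is true and color $5$ otherwise. Give $z'$ color $0$ if $\ell_3$ is true and color $4$ otherwise.
Thus the precoloring extends exactly when the formula is satisfiable.

It remains to exclude an induced tree $T$ isomorphic to $P_8$ or $S_{5,1,1}$.
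After deleting $X$, each component is a single vertex or a copy of $S_{3,3,2}$.
After deleting $Y$, each nontrivial component consists of the edge of a variable, pendant paths on two vertices at either end, and pendant paths on three vertices at the positive end only.
These graphs contain no $P_8$, and no path with five edges that starts at a vertex of degree at least $3$. So $T$ meets both $X$ and $Y$.

As $T$ has no cycle, its vertices in $X\cup Y$ induce a star.
Every component of the graph outside $X\cup Y$ has two vertices.
However, deleting a star from $P_8$ or $S_{5,1,1}$ always leaves a component with at least three vertices.
This contradiction completes the proof of Theorem~\ref{thm:hard}.

\section{Conclusion}
We close with two questions that our results leave open.

\paragraph{Instances without precolored vertices.}
Theorem~\ref{thm:main} applies to \col, but both of our reductions use precolored vertices.
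In the first one they are twins with different colors, and without precoloring one of two such twins could simply be deleted.

\begin{question}
For which connected $F$ is \col{} polynomial-time solvable in $F$-free graphs? In particular, is it tractable for $F=S_{2,2,1}$?
\end{question}

\paragraph{Disconnected forbidden graphs.}
Our algorithm builds a connected forbidden graph from copies of a small configuration, and does not address disconnected ones.

\begin{question}
What is the complexity of \ext{} in $F$-free graphs when $F$ is disconnected and each of its components is an induced subgraph of $P_7$ or $S_{4,1,1}$?
\end{question}

\end{document}
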